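# A short proof of the Hassett–Pirutka–Tschinkel theorem on three quadrics in $\mathbb P^7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove that a very general smooth intersection of three quadrics in $\mathbb P^7_{\mathbb C}$ is not stably rational, while the rational ones are dense. For the first statement we extend a quaternion class by zero to all points of a singular degeneration and show that it is constant along rational curves. This needs neither zero-cycles nor resolution of singularities. For the second we verify Green's density criterion using the normal bundle of one section, with no Jacobian ring and no computer calculation.

## 1. Introduction

Let $B\subset \mathrm{Gr}(3,H^0(\mathcal O_{\mathbb P^7}(2)))$ parametrize the smooth complete intersections of three quadrics in $\mathbb P^7_{\mathbb C}$.

**Theorem** (Hassett–Pirutka–Tschinkel [HPT1, Theorem 1]).

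1. *A very general member of $B$ is not stably rational.*
2. *The rational members are dense in $B$ for the Euclidean topology.*

### Previous proofs

For (1), [HPT1] applies the specialization method of Voisin [V1] and Colliot-Thélène–Pirutka [CTP]. It uses the Brauer class and the explicit universally $\mathrm{CH}_0$-trivial resolution of [HPT2], three further blow-ups computed in charts, and weak factorization.

Schreieder [S1, S2] removed the need to compute a resolution. The simplest version of his argument that I know is Colliot-Thélène's [CT], written for $(2,2)$-divisors in $\mathbb P^2\times\mathbb P^3$. It specializes R-equivalence rather than Chow groups. It still chooses a resolution of the special fibre, extends a Brauer class to it, and proves vanishing on the boundary divisors. It then uses the localization sequence for $\mathrm{CH}_0$ and the pairing of $\mathrm{CH}_0$ with the Brauer group. Ottem's recent work on four quadrics [O] also relies on Schreieder's method.

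For (2), [HPT1] follows Voisin [V2]. It uses a case of the integral Hodge conjecture [CTV], Springer's theorem, and Green's criterion [CHM, §5]. The criterion is checked by computer in a Jacobian ring. Paulsen [P] gave a computer-free verification for quadric surface bundles in split projective bundles, using Jacobian rings and the strong Lefschetz property. Russo–Staglianò [RS] reformulated (2) in terms of cycles of odd degree, again using [CTV].

### What is new

The contribution is a proof of the full theorem with two simplifications.

* **The obstruction is defined directly on the singular fibre** (Lemma 2). This removes the resolution, the extension of the class to it, the boundary divisors, and all use of zero-cycles. We do not even check that the degeneration is flat or that its special fibre is integral.
* **One constant section supplies both inputs to the density argument** (Lemma 6). Its class has odd degree on the fibres, and its normal bundle verifies Green's criterion.

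The remaining ideas are known, and I include their proofs.

* The birational model is Beauville's [Bea].
* The degeneration is that of [HPT1], up to a change of coordinates. The local calculation in Lemma 2 adapts those of [HPT2] and [CT].
* Lemma 3 is classical. Lemma 4 is specialization of R-equivalence, due to Madore and Kollár (see [K]), and used in this setting in [CTP, CT].
* Lemma 5 replaces [CTV] and Springer's theorem. It is a form of a criterion of Hassett, and the same argument appears in [Si, Proposition 2.2].
* Testing Green's criterion on a subvariety is in the spirit of Bloch's semiregularity [Bl] and of [CL, Ben].

### Standard facts used

We use Bertini's theorem, Hensel's lemma and Puiseux's theorem. In §4 we also use Serre duality, the Lefschetz $(1,1)$-theorem, and the existence of a smooth projective model of a threefold. The other inputs are the following textbook results.

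**Quaternion algebras** [GS, Chapter 1]. A quaternion algebra splits if and only if its conic has a rational point, if and only if its norm form is isotropic.

**Faddeev's theorem** [GS, §§6.3–6.4]. Let $K$ have characteristic zero. A class in $\operatorname{Br}K(T)$ that is unramified at every closed point of $\mathbb P^1_K$ comes from $\operatorname{Br}K$. Unramified means that its image over the completion $\kappa((\tau))$ comes from $\operatorname{Br}\kappa$. The map $\operatorname{Br}\kappa\to\operatorname{Br}\kappa((\tau))$ is injective.

**Griffiths' formula** [V3, I, §10.2]. In a smooth projective family, the Hodge filtration consists of holomorphic subbundles $\mathcal F^p$. The derivative of a section $\omega$ of $\mathcal F^p$ in a direction $v$ lies in $\mathcal F^{p-1}$. Modulo $\mathcal F^p$ it is the contraction $\rho(v)\lrcorner\,\omega$ with the Kodaira–Spencer class $\rho(v)$.

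## 2. Reduction to quadric bundles

Let $S$ be the affine space of triples $s=(a,b,q)$, where $a$ and $b$ are vectors of three linear forms, and $q$ is a vector of three quadratic forms, in six variables $y$. Put
$$
X_s=\{u\,a(y)+v\,b(y)+q(y)=0\}\subset\mathbb P^7_{(u:v:y)},
$$
$$
Y_s=\{\lambda\cdot a(y)=\lambda\cdot b(y)=\lambda\cdot q(y)=0\}\subset\mathbb P^2_\lambda\times\mathbb P^5_y .
$$
Write $\pi:Y_s\to\mathbb P^2$ for the projection.

Let $S^{\rm sm}\subset S$ be the locus where $Y_s$ is smooth of dimension four. Let $S^\circ\subset S^{\rm sm}$ be the locus where, in addition, $X_s$ is smooth of dimension four and the six entries of $a,b$ are linearly independent. Both loci are Zariski open and defined over $\mathbb Q$. These smooth fourfolds are connected, being complete intersections of ample divisors.

**Lemma 1.** *The set $S^\circ$ is nonempty, and the map $\mathrm{GL}_8\times S^\circ\to B$, $(g,s)\mapsto gX_s$, is dominant. For $s\in S^\circ$, the varieties $X_s$ and $Y_s$ are birational, and the generic fibre of $\pi$ is a smooth quadric surface.*

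*Proof.* Let $X$ be a member of $B$. The lines on $X$ through a point $p$ are cut out by three quadrics in $\mathbb P(T_pX)=\mathbb P^3$, so $X$ contains a line. Moving this line to $\{y=0\}$ puts $X$ in the form $X_s$. In particular, a general $X_s$ is a smooth fourfold. So is a general $Y_s$, by Bertini. This proves the first assertion.

Let $s\in S^\circ$. Suppose $a(y),b(y)\in\mathbb C^3$ are independent. Then the equations for $(u,v)$ and the equations for $\lambda$ are each solvable exactly when $\det(a,b,q)(y)=0$. The solutions are unique and given by Cramer's rule. Thus $X_s$ and $Y_s$ both have an open subset isomorphic to
$$
\{\det(a,b,q)=0,\ a\wedge b\neq0\}\subset\mathbb P^5 .
$$
This set is nonempty because $\{a\wedge b=0\}$ has codimension two.

Finally, each fibre of $\pi$ is the zero scheme of a quadratic form on $\{\lambda\cdot a=\lambda\cdot b=0\}\cong\mathbb P^3$. The generic fibre is a smooth surface by generic smoothness. ∎

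Under a dominant morphism of irreducible complex varieties, a Euclidean dense set has dense image. Also, the image of the complement of countably many proper closed subsets contains a very general point. The Theorem therefore follows from two propositions.

**Proposition A.** *If the coefficients of $s$ are algebraically independent over $\mathbb Q$, then $Y_s$ is not stably rational.*

**Proposition B.** *Every ball $\Delta\subset S^\circ$ contains a point $s$ with $Y_s$ rational.*

## 3. Proof of Proposition A

Write $y=(x_1,x_2,z,w,z',w')$. Let $Z=Y_{s_0}$ be the scheme defined by
$$
\lambda_0z'=\lambda_1z,\qquad \lambda_0w'=(\lambda_0+\lambda_1-\lambda_2)w,
$$
$$
\lambda_0w'^2+\lambda_1(x_1^2-4w^2)+\lambda_2(x_2^2+zz')=0 .
$$
On the chart $\lambda_0=1$, eliminating $z'$ and $w'$ identifies $Z$ with the hypersurface
$$
\lambda_1x_1^2+\lambda_2x_2^2+\lambda_1\lambda_2z^2+F(\lambda)w^2=0 \tag{3.1}
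$$
in $\mathbb A^2\times\mathbb P^3$, where
$$
F=\lambda_0^2+\lambda_1^2+\lambda_2^2-2(\lambda_0\lambda_1+\lambda_0\lambda_2+\lambda_1\lambda_2).
$$
Hence the open subset $Z^\circ=\{\lambda_0\lambda_1\lambda_2F\ne0\}$ of $Z$ is a smooth irreducible fourfold.

For a field $K\supset\mathbb C$ and $\lambda\in\mathbb P^2(K)$, define $\alpha(\lambda)\in\operatorname{Br}K$ by
$$
\alpha(\lambda)=\begin{cases}(\lambda_0\lambda_1,\lambda_0\lambda_2)&\text{if }\lambda_0\lambda_1\lambda_2\ne0,\\ 0&\text{otherwise.}\end{cases}
$$
Since $-1$ is a square, the quaternion class in the first case is that of the conic $\sum\lambda_iU_i^2=0$. Thus $\alpha$ is unchanged by scaling or permuting the $\lambda_i$. For $p\in Z(K)$, put $\alpha(p)=\alpha(\pi(p))$.

**Lemma 2.** *For every morphism $f:\mathbb P^1_K\to Z_K$, the class $\alpha(f(c))$ is independent of $c\in\mathbb P^1(K)$.*

*Proof.* View $\pi\circ f$ as a point $\lambda\in\mathbb P^2(K(T))$. If $\lambda_0\lambda_1\lambda_2=0$, all the classes are zero. Otherwise (3.1) has a nontrivial solution over $K(T)$, and therefore:

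$(*)$ *The class $\alpha(\lambda)$ vanishes over any extension of $K(T)$ in which $F(\lambda)$ is a nonzero square.*

Indeed, over such a field (3.1) is isomorphic to the norm form of $(\lambda_1,\lambda_2)$. From now on we use only $(*)$, which is unaffected by scaling or permuting the $\lambda_i$.

Let $c$ be any closed point of $\mathbb P^1_K$, with residue field $\kappa$ and completion $\kappa((\tau))$. We claim that
$$
\alpha(\lambda)=\alpha(\lambda(c))\quad\text{in }\operatorname{Br}\kappa((\tau)). \tag{3.2}
$$
After scaling and permuting, we may assume $\lambda_0=1$ and $\lambda_1,\lambda_2\in\kappa[[\tau]]$.

If $\lambda_1,\lambda_2$ are units, then each $\lambda_i/\lambda_i(c)$ is a square, and (3.2) follows.

Otherwise we may assume $\lambda_1(c)=0$. Then $\alpha(\lambda(c))=0$ and
$$
F(\lambda(c))=(1-\lambda_2(c))^2 .
$$
If $\lambda_2(c)=1$, then $\lambda_2$ is a square in $\kappa((\tau))$. If $\lambda_2(c)\ne1$, then $F(\lambda)$ is a nonzero square there, and $(*)$ applies. In both cases $\alpha(\lambda)$ vanishes over $\kappa((\tau))$. This proves (3.2).

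By (3.2) and Faddeev's theorem, $\alpha(\lambda)$ comes from a class $\beta\in\operatorname{Br}K$. For $c\in\mathbb P^1(K)$, equation (3.2) and the injectivity of $\operatorname{Br}K\to\operatorname{Br}K((\tau))$ give $\alpha(f(c))=\beta$. ∎

Let $L=\mathbb C(Z^\circ)$, and let $\eta\in Z^\circ(L)$ be the generic point.

**Lemma 3.** $\alpha(\eta)\ne0$.

*Proof.* Put $K=\mathbb C(\lambda_1,\lambda_2)$ and let $Q$ be the quadric (3.1) over $K$, so that $L=K(Q)$. The conic
$$
C:\ U_0^2+\lambda_1U_1^2+\lambda_2U_2^2=0
$$
has no $K$-point. Indeed, for polynomials $U_i$, the leading monomials of the nonzero terms have different exponents modulo $2$ and cannot cancel.

Suppose $\alpha(\eta)=0$. Then there is a rational map $\varphi:Q\dashrightarrow C$ over $K$, necessarily nonconstant. The divisors $\varphi^*(c)$, for $c\in C(\overline K)$, form a Galois-stable pencil on $Q_{\overline K}\cong\mathbb P^1\times\mathbb P^1$.

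The discriminant $F$ of $Q$ is not a square in $K$, so the Galois group exchanges the two rulings. The class of the pencil is therefore a multiple of the hyperplane class. Thus $c\mapsto\varphi^*(c)$ identifies $C$ with a line defined over $K$ in some projective space $|\mathcal O_Q(n)|$. Such a line has a $K$-point, a contradiction. ∎

Now fix $s$ as in Proposition A, and consider the Puiseux fields
$$
k=\bigcup_n\mathbb C((t^{1/n}))\ \subset\ \mathcal L=\bigcup_nL((t^{1/n})).
$$
Let $\mathcal Y=Y_{s_0+ts}$, a scheme over $k$. Each $p\in\mathcal Y(\mathcal L)$ has a reduction $\bar p\in Z(L)$, obtained by scaling its homogeneous coordinates and setting $t=0$.

**Lemma 4.** *For every morphism $f:\mathbb P^1_{\mathcal L}\to\mathcal Y_{\mathcal L}$, we have $\alpha(\overline{f(0)})=\alpha(\overline{f(\infty)})$.*

*Proof.* In the Segre embedding, $\mathcal Y\subset\mathbb P^{17}$ has homogeneous equations over $\mathbb C[t]$ that define $Z$ at $t=0$. Write
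$$
f(T)=\sum_{j=0}^df_jT^j,\qquad f_j\in\mathcal L^{18},\quad f_0\neq0,\quad f_d\ne0 .
$$
For $f_j\neq0$, let $t^{e_j}\bar f_j$ be its term of lowest order in $t$.

Consider the lower convex hull of the points $(j,e_j)$. Take one of its edges, joining the indices $i<i'$ and lying on the line $e+rj=m$. The coefficients of $t^{-m}f(t^rT)$ have nonnegative order, and its reduction has the form
$$
g(T)=\bar f_iT^i+\dots+\bar f_{i'}T^{i'} .
$$
This vector satisfies the equations of $Z$. It therefore defines a morphism $\mathbb P^1_L\to Z_L$ sending $0$ to $[\bar f_i]$ and $\infty$ to $[\bar f_{i'}]$. By Lemma 2, these two points have the same invariant $\alpha$. Following the edges from $j=0$ to $j=d$ proves the lemma. ∎

*Proof of Proposition A.* The coefficients of $s_0+ts$ are algebraically independent over $\mathbb Q$. Indeed, for a nonzero polynomial $G$ over $\mathbb Q$, the leading coefficient in $t$ of $G(s_0+ts)$ is the top-degree part of $G$ evaluated at $s$, which is nonzero.

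Both $\mathbb C$ and $k$ are algebraically closed fields of the cardinality of the continuum. Hence there is a field isomorphism $\mathbb C\cong k$ taking $s$ to $s_0+ts$. It identifies the smooth fourfold $Y_s$ with $\mathcal Y$.

Suppose $\mathcal Y$ is stably rational. Choose a dense open $V\subset\mathcal Y\times\mathbb A^m$ isomorphic to an open subset of $\mathbb A^{4+m}$, and let $U\subset\mathcal Y$ be its image, a dense open set. Any two points of $U(\mathcal L)$ are the images of $0$ and $\infty$ under a morphism $\mathbb P^1_{\mathcal L}\to\mathcal Y_{\mathcal L}$. To see this, lift them to $V(\mathcal L)$, join the lifts by a line, and project.

Every $p\in Z^\circ(L)$ is the reduction of a point of $U(\mathcal L)$. Indeed, in an affine chart $\mathbb A^7$ containing $p$, the Jacobian of the three equations has an invertible $3\times3$ minor at $p$. Lift the other four coordinates of $p$ arbitrarily to $L[[t]]$, and solve for the remaining three by Hensel's lemma. The resulting points of $\mathcal Y(\mathcal L)$ have Zariski dense image in $\mathbb A^4_{\mathcal L}$. So they cannot all lie in $\mathcal Y\setminus U$, which has dimension at most three.

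By Lemma 4, $\alpha$ is therefore constant on $Z^\circ(L)$. But it vanishes on $Z^\circ(\mathbb C)$, and $\alpha(\eta)\ne0$ by Lemma 3. This is a contradiction. ∎

*Remark.* Stable rationality was used only to produce $U$, so the proof also excludes retract rationality. The earlier proofs additionally exclude universal $\mathrm{CH}_0$-triviality. That is not part of the Theorem and is not claimed here.

## 4. Proof of Proposition B

Let $h=c_1(\pi^*\mathcal O(1))$, so that $h^2$ is the class of a general fibre of $\pi$.

**Lemma 5.** *Let $s\in S^\circ$. If $Y_s$ has an integral class $\gamma$ of type $(2,2)$ with $\gamma\cdot h^2$ odd, then $Y_s$ is rational.*

*Proof.* Let $Q$ be the generic fibre of $\pi$, a smooth quadric surface over $K=\mathbb C(\mathbb P^2)$. Its lines are parametrized by a curve $R$ over $K$, which is geometrically a disjoint union of two copies of $\mathbb P^1$.

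Choose a smooth projective threefold $\mathcal R\to\mathbb P^2$, possibly disconnected, with generic fibre $R$. Let $I\subset\mathcal R\times Y_s$ be the closure of the universal line, viewed as a correspondence. The class $I^*\gamma\in H^2(\mathcal R,\mathbb Z)$ has type $(1,1)$, so it is the class of a divisor $D$.

Let $C$ be either component of a general fibre of $\mathcal R\to\mathbb P^2$. The lines of this ruling sweep out the corresponding quadric exactly once. Hence
$$
D\cdot C=\gamma\cdot I_*[C]=\gamma\cdot h^2=2n+1
$$
for some integer $n$.

The divisor $D|_R+nK_R$ thus has degree one on each geometric component of $R$. By Riemann–Roch it is linearly equivalent to an effective divisor over $K$. This is a Galois-stable pair of lines, one from each ruling. They meet in a $K$-point of $Q$. Projection from that point shows that $Q$ is $K$-rational, so $Y_s$ is rational. ∎

**Lemma 6.** *There is an $s_1\in S^{\rm sm}$ such that $Y=Y_{s_1}$ has $h^{4,0}=0$ and $h^{3,1}=3$, and contains a section $P=\mathbb P^2\times\{y_0\}$ with the following property. For each nonzero $\omega\in H^{3,1}(Y)$, there is a $v\in T_{s_1}S$ with*
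$$
\int_P\rho(v)\lrcorner\,\omega\ne0 .
$$

*Proof.* Fix $y_0\in\mathbb P^5$, and take $s_1$ general subject to $a(y_0)=b(y_0)=q(y_0)=0$. By Bertini, $Y$ is smooth of dimension four away from $P$.

Along $P$, the derivatives of the three equations in the $\mathbb P^5$ directions form a general $3\times5$ matrix $M$ of linear forms in $\lambda$. Matrices of rank less than three have codimension three, so $M$ has rank three everywhere on $\mathbb P^2$. Thus $Y$ is a smooth fourfold.

Put $\Pi=\mathbb P^2\times\mathbb P^5$, $E=\mathcal O(1,1)^{\oplus2}\oplus\mathcal O(1,2)$ and $N=N_{P/Y}$. Restriction to $P$, followed by projection to the normal directions, maps the first exact sequence below to the second:
$$
0\to T_Y\to T_\Pi|_Y\to E|_Y\to0, \tag{4.1}
$$
$$
0\to N\to\mathcal O_P^{\oplus5}\xrightarrow{\,M\,}\mathcal O_P(1)^{\oplus3}\to0. \tag{4.2}
$$
Let $\delta:H^0(\mathcal O_P(1))^{\oplus3}\to H^1(N)$ be the connecting map of (4.2).

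*Step 1: the composite $T_{s_1}S\xrightarrow{\rho}H^1(T_Y)\to H^1(N)$ is surjective.*

The map $\rho$ is induced by the connecting map of (4.1). So the composite is the restriction $T_{s_1}S=H^0(\Pi,E)\to H^0(P,E|_P)$ followed by $\delta$. The restriction is surjective, and so is $\delta$ because $H^1(\mathcal O_P)=0$.

*Step 2: the map $H^{3,1}(Y)=H^1(T_Y\otimes K_Y)\to H^1(N\otimes K_Y)$ is injective.*

By adjunction $K_Y=\mathcal O_Y(0,-2)$, which is trivial on $P$. The successive terms of the Koszul resolution of $\mathcal O_Y$ are sums of line bundles of bidegrees
$$
(0,0);\qquad(-1,-1),(-1,-2);\qquad(-2,-2),(-2,-3);\qquad(-3,-4).
$$
The bundle $\mathcal O_\Pi(i,j)$ has no cohomology if $-2\le i\le-1$ or $-5\le j\le-1$. Twisting the resolution therefore shows that:

* $\mathcal O_Y(1,-1)$, $\mathcal O_Y(1,-2)$ and $\mathcal O_Y(0,-1)$ have no cohomology;
* $H^i(\mathcal O_Y(0,-2))=0$ for $i<4$, so in particular $h^{4,0}=0$;
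* $H^0(\mathcal O_Y(1,0))$ consists of the linear forms $m(\lambda)$.

It follows that $H^0(E|_Y\otimes K_Y)=\{(0,0,m)\}$. The Euler sequence
$$
0\to\mathcal O^{\oplus2}\to\mathcal O(1,0)^{\oplus3}\oplus\mathcal O(0,1)^{\oplus6}\to T_\Pi\to0
$$
gives $H^1(T_\Pi|_Y\otimes K_Y)=0$. By (4.1) twisted by $K_Y$, every $\omega\in H^{3,1}(Y)$ is thus the image of some $(0,0,m)$.

The image of this $\omega$ in $H^1(N\otimes K_Y)\cong H^1(N)$ is $\delta(0,0,m)$. If it vanishes, then $(0,0,m)=M\xi$ for some $\xi\in\mathbb C^5$. The first two rows of $M$ define a general linear map
$$
\mathbb C^5\to H^0(\mathcal O_P(1))^{\oplus2}=\mathbb C^6,
$$
which is injective. Hence $\xi=0$ and $m=0$. This proves Step 2 and also shows that $h^{3,1}=3$.

*Step 3: duality.*

Under $\Omega_Y^3=T_Y\otimes K_Y$, contraction followed by restriction, $T_Y\otimes\Omega^3_Y\to\Omega_Y^2\to\Omega^2_P$, factors through the perfect pairing
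$$
N\otimes(N\otimes K_Y)\to\det N\otimes K_Y=K_P .
$$
So, up to a nonzero constant, $\int_P\rho(v)\lrcorner\,\omega$ is the Serre duality pairing of the images of $v$ in $H^1(N)$ and of $\omega$ in $H^1(N\otimes K_Y)$. Steps 1 and 2 now prove the lemma. ∎

*Proof of Proposition B.* We follow Green's argument (see [V3, II, §5.3.4]). The Hodge numbers are constant on the connected manifold $S^{\rm sm}$, so $\mathcal F^3=H^{3,1}$ has rank three.

Over a small ball in $S^{\rm sm}$, identify the groups $H^4(Y_s,\mathbb C)$ by parallel transport, and choose a holomorphic frame $\omega_1,\omega_2,\omega_3$ of $\mathcal F^3$. For a class $\gamma$, put
$$
\Phi_\gamma(s)=\big(\gamma\cdot\omega_i(s)\big)_{i=1,2,3}\in\mathbb C^3 .
$$
Then $\Phi_\gamma(s)=0$ exactly when $\gamma\in\mathcal F^2_s$. For real $\gamma$, this says that $\gamma$ has type $(2,2)$ on $Y_s$.

Call a pair $(s,\gamma)$ with $\gamma\in\mathcal F_s^2$ *regular* if $d\Phi_\gamma$ is surjective at $s$. This does not depend on the frame. By Griffiths' formula,
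$$
d\Phi_\gamma(v)=\big(\gamma^{2,2}\cdot(\rho(v)\lrcorner\,\omega_i)\big)_{i=1,2,3}. \tag{4.3}
$$
Lemma 6 says that $(s_1,[P])$ is regular. The nonregular pairs therefore form a proper closed analytic subset of the connected total space of $\mathcal F^2$. So regular pairs are dense, and there is one, $(s,\gamma)$, with $s$ in the given ball $\Delta$.

By (4.3), regularity at $s$ is a Zariski open condition on $\gamma^{2,2}$. Real classes are Zariski dense in $H^{2,2}(Y_s)$, so we may take $\gamma$ real. By the implicit function theorem, $\Phi_{\gamma'}$ has a zero in $\Delta$ for every real $\gamma'$ sufficiently close to $\gamma$.

Transporting $[P]$ along a path in $S^{\rm sm}$ gives a class $\sigma\in H^4(Y_s,\mathbb Z)$ with $\sigma\cdot h^2=1$. The classes
$$
\frac{\sigma+2\theta}{n},\qquad\theta\in H^4(Y_s,\mathbb Z),\quad n\ge1,
$$
are dense in $H^4(Y_s,\mathbb R)$. Choose $\gamma'$ of this form close to $\gamma$, and let $s'\in\Delta$ be a zero of $\Phi_{\gamma'}$. On $Y_{s'}$, the integral class $\sigma+2\theta$ has type $(2,2)$ and odd intersection with $h^2$. By Lemma 5, $Y_{s'}$ is rational. ∎

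This completes the proof of the Theorem.
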